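\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{define}{Definition}

\begin{document}

\title{Near-Optimal Prior-Free Auctions with Arbitrary Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of a digital good may know something about how the bidders differ without knowing the distributions of their valuations. Such side information singles out a class of plausible price vectors. A prior-free auction is asked to compete, on every input, with the best vector in the class.

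Constant competitive ratios are known when the bidders are symmetric, and when they are totally ordered. It has remained unclear which other kinds of information suffice.

We determine the optimal competitive ratio, up to a universal constant, for every class of price vectors, and more generally for every monotone subadditive benchmark. It is given by the classical lower bound in which the valuations are drawn independently from equal-revenue distributions, now with bidder-specific scales. Thus a benchmark can be approximated without a prior if and only if it can be approximated in expectation under every known product prior. For every class that is convex in the logarithms of the prices, we identify the ratio, up to a constant, as the logarithm of a shattering dimension. For instance, it is $\Theta(\log(w+1))$ under any partial order of width $w$. The main theorem extends to matroid supply constraints, and it fails without subadditivity.
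\end{abstract}

\section{Introduction}

A seller has unlimited copies of an item and faces $n$ bidders. Each bidder wants one copy, and only she knows what it is worth to her. The seller collects bids and then chooses the winners and their payments. We look for auctions that are truthful and earn high revenue.

When the valuations are independent and their distributions are known, it is optimal to offer each bidder her own reserve price~\cite{myerson}. A {\em prior-free} auction has to manage without the distributions, and it is compared with a benchmark on each bid vector separately. Hartline and Roughgarden~\cite{HR} explained how to choose the benchmark. Take all the priors that the seller considers possible, and let $\PP$ be the class of their reserve-price vectors. The benchmark is the largest revenue that a vector in $\PP$ earns on the actual bids. No truthful auction can extract the value of a lone high bidder, so the highest bid is first lowered to the second highest. In this framework, the class $\PP$ is the seller's side information.

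Two classes are well studied. Identically distributed bidders give uniform prices and the benchmark $\mathcal F^{(2)}$, which admits a constant competitive ratio~\cite{GHKSW}. Bidders whose reserves are in a known order give monotone prices and the benchmark $\mathcal M^{(2)}$. Here Leonardi and Roughgarden~\cite{LR} obtained the ratio $O(\log^* n)$. Bhattacharya, Kulkarni and Xu~\cite{BKX}, and independently Koutsoupias, Leonardi and Roughgarden~\cite{KLR}, reduced it to a constant. With no side information at all, the ratio is $\Theta(\log n)$. So some information is necessary, as was stressed in~\cite{LR}. The general question is which information is sufficient, and what ratio it buys.

There is a standard way to prove a lower bound~\cite{GHKS}. Draw the bids independently, with $\Pr[b_i\ge y]=\min(1,a_i/y)$. No price earns more than $a_i$ from bidder $i$. Hence the competitive ratio is at least the expected benchmark divided by $\sum_i a_i$. Let $\rho(f)$ be the best bound that this method gives for a benchmark $f$, and let $\lambda(f)$ be the optimal competitive ratio. The method uses only independent bids, and it even lets the seller know their distribution. A prior-free auction must also handle arbitrary correlations, so there is no evident reason for the bound to be tight.

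\paragraph{Our Result} {\em For every monotone subadditive benchmark $f$, and in particular for every class of price vectors, we have
$$\rho(f)\le\lambda(f)\le 8250\,\rho(f).$$
The constant depends neither on the benchmark nor on the number of bidders.}

\medskip
This is Theorem~\ref{thm:main}. It reduces the existence of a competitive auction to the calculation of an expectation over independent random variables. It also shows that, in the worst case over product priors, knowing the prior helps the seller by only a constant factor against such a benchmark.

In Section~\ref{sec:app} we carry out the calculation in terms of a shattering dimension of the class. We obtain the ratio $\Theta(\log(w+1))$ for every partial order of width $w$, which includes ordered bidders as the case $w=1$. We also obtain tight bounds for approximate orders and for log-linear attribute models. We then extend the main theorem to matroids, and show that it is false for general monotone benchmarks.

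\paragraph{Remark} Our auction is defined through a linear program of exponential size, and we make no claim about running time. We have not optimized the constant.

\subsection{Previous Work}

The closest work is that of Chen, Gravin and Lu~\cite{CGL}. For every monotone benchmark, they showed that the worst prior is an equal-revenue product distribution {\em conditioned on an upward-closed set}. For two symmetric benchmarks they showed that the conditioning can be dropped. In particular, they proved that the lower bound of roughly $2.42$ for $\mathcal F^{(2)}$, due to Goldberg et al.~\cite{GHKS}, is optimal. In general their criterion has one inequality for each upward-closed set, and the conditioned priors can be highly correlated. We start from their characterization (Lemma~\ref{lem:dual}). Our contribution is to remove the conditioning, at constant cost, for all subadditive benchmarks.

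The monotone-price benchmark goes back to Aggarwal and Hartline~\cite{AH}. The constant-competitive auctions of~\cite{BKX,KLR}, later merged in~\cite{merged}, use the fact that each price is offered to an interval of bidders. Balcan et al.~\cite{BBHM} analyzed random sampling for general classes of pricing functions. Their guarantees need the benchmark to be large compared with the maximum valuation times a complexity measure of the class. Hartline, Johnsen and Li~\cite{HJL} showed that the standard lower-bound method is not always exactly tight in their benchmark design problem.

Our main step bounds the advantage of an adaptive adversary over a non-adaptive one. It is similar in spirit to the adaptivity gaps of stochastic probing~\cite{GNS}, and its main tool is Marton's transportation inequality~\cite{marton}.

\section{Notations and Preliminaries}

The set of bidders is $\I=\{1,\dots,n\}$, with $n\ge2$. A bid vector is a point $b\in\R_+^n$, and $b^{(2)}$ is its second highest entry. We write $|b|=\sum_i b_i$. The vector $b_S$ agrees with $b$ on $S\subseteq\I$ and is zero elsewhere, and $e_i$ is the $i$th unit vector. The symbols $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.

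As in~\cite{BKX}, a truthful auction is a distribution over deterministic truthful, individually rational auctions. We may assume that it is {\em bid-independent}~\cite{GHKSW}: bidder $i$ is offered a price that depends only on the other bids $b_{-i}$ and on the auction's coins, and she buys iff $b_i$ is at least this price.

\begin{define}
A {\em benchmark} is a coordinatewise nondecreasing function $f:\R_+^n\to\R_+$ with $f(0)=0$. It is {\em subadditive} if $f(b)\le f(b_S)+f(b_{\I\setminus S})$ for all $b$ and $S$. Its {\em capped version} is
$$f^{(2)}(b)=f(b\wedge b^{(2)}).$$
\end{define}

The capped version is also nondecreasing. A subadditive benchmark satisfies $f(x\vee y)\le f(x)+f(y)$.

\begin{define}
The benchmark of a nonempty class $\PP\subseteq\R_+^n$ of price vectors is
$$f_\PP(b)=\sup_{p\in\PP}\ \sum_{i\,:\,b_i\ge p_i}p_i .$$
\end{define}

Every $f_\PP$ is subadditive. For uniform and for monotone prices, $f_\PP^{(2)}$ equals $\mathcal F^{(2)}$ and $\mathcal M^{(2)}$, respectively.

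For $a\in\R_+^n$, let $\ER(a)$ be the distribution with independent coordinates such that $\Pr[b_i\ge y]=\min(1,a_i/y)$ for all $y>0$.

\begin{define}
The {\em optimal ratio} $\lambda(f)$ is the infimum of all $\lambda$ for which some truthful auction has expected revenue at least $f^{(2)}(b)/\lambda$ on every $b$. The {\em equal-revenue ratio} is
$$\rho(f)=\sup_{a\ne0}\ \frac{\E_{b\sim\ER(a)}\,f^{(2)}(b)}{|a|}.$$
\end{define}

\begin{lemma}\label{lem:basic}
Let $f$ be a subadditive benchmark, and let $\rho=\rho(f)$.
\begin{enumerate}
\item[(a)] We have $\lambda(f)\ge\rho$.
\item[(b)] If $\rho<\infty$, then $f(x)\le2\rho|x|$ for all $x$.
\item[(c)] Let $x$ be a random vector with independent coordinates in $[0,h]$, where $h>0$. If $\Pr[x_i\ge y]\le a_i/y$ for all $i$ and all $y>0$, then $\E f(x)\le\rho\,(|a|+2h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\ER(a)$, a price that is independent of $b_i$ earns at most $a_i$ from bidder $i$.

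(b) Let $y>0$ and $j\ne i$. A sample $b$ from $\ER(ye_i+ye_j)$ always satisfies $f^{(2)}(b)\ge f(ye_i)$. Hence $f(ye_i)\le2\rho y$. Now sum over the coordinates.

(c) Couple $x$ with $b\sim\ER(a+he_1+he_2)$ so that $x\le b$. Since $b^{(2)}\ge h$, we have $x\le b\wedge b^{(2)}$, and so $f(x)\le f^{(2)}(b)$.
\end{proof}

Until Section~\ref{sec:app}, we fix a subadditive benchmark $f$ and write $\rho=\rho(f)$. We assume $0<\rho<\infty$, since Lemma~\ref{lem:basic} settles the other two cases.

\section{The Auction}

We first define an auction $\A_h$ that aims for a given revenue $h>0$. Let
$$K=\lceil\log_2(2n)\rceil,\qquad z_k=2^{-k},\qquad \Omega=\{z_0,\dots,z_K\}^n .$$
We call $k$ a {\em level}. Note that smaller levels correspond to higher prices. A {\em grid auction} is a bid-independent auction for inputs in $\Omega$ whose prices lie in $\{z_0,\dots,z_K\}$. Consider the upward-closed set
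$$U_h=\{x\in\Omega: f(2hx)\ge825\,\rho h\}.$$
Let $G_h$ be a randomized grid auction that maximizes the minimum expected revenue over $U_h$. This is a finite linear program. If $U_h$ is empty, then $G_h$ is arbitrary.

On input $b$, the auction $\A_h$ rounds each $b_i/h$ down to a grid value $x_i$, setting $x_i=z_K$ if $b_i/h<z_K$. It offers bidder $i$ the price that $G_h$ offers her on input $x$, multiplied by $h$.

Our auction lets each bidder's competitors estimate the right value of $h$. It is given in Figure~\ref{fig:auction}. Powers of two may have negative exponents.

\begin{figure}[htbp]
\centerline{\framebox{
\begin{minipage}{5.4in}
{\bf Target Auction}

\medskip
{\sc Input:} A bid vector $b$.

\medskip
Draw $Y\in\{0,1,2\}$ with probabilities $1/5$, $2/5$, $2/5$.

\medskip
{\sc If} $Y=0$: Offer every bidder the highest bid among the others.

\medskip
{\sc Else}, for every bidder $i$:
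\begin{itemize}
\item Let $R_i=f^{(2)}(b_{\I\setminus\{i\}})$. If $R_i=0$, make no offer to $i$.
\item Otherwise, let $h_i$ be the largest power of two that is at most $R_i/(825\rho)$. Offer bidder $i$ the price that $\A_{Yh_i}$ offers her on input $b$.
\end{itemize}
\end{minipage}
}}
\caption{\label{fig:auction} An auction whose ratio against $f^{(2)}$ is at most $8250\,\rho(f)$.}
\end{figure}

\begin{theorem}
The Target Auction is truthful.
\end{theorem}

\begin{proof}
The number $h_i$ depends only on $b_{-i}$, and each $\A_h$ is bid-independent. So, for any outcome of the coins, no bidder can influence her own price.
\end{proof}

\subsection{Revenue Guarantee}

Let $h$ be roughly $f^{(2)}(b)/(825\rho)$. The analysis has two cases.

Case 1. The second highest bid is at least $h$. Then the branch $Y=0$ earns enough.

Case 2. The second highest bid is below $h$. Then every $h_i$ is close to $h$, and the rounded bids lie in $U_h$. It remains to show that $G_h$ earns at least $1$ everywhere on $U_h$.

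The last statement is the heart of the paper. If it fails, then duality yields a prior of the following kind. Let $\mu$ be the product distribution on $\Omega$ with $\mu[x_i\ge z_k]=2^{k-K}$.

\begin{define}
A distribution $\nu$ on $\Omega$ is {\em hard} if its density $\nu/\mu$ is coordinatewise nondecreasing and $\sum_i\nu[x_i=1]\le1$.
\end{define}

In Section~\ref{sec:hard} we find the hard distribution and generate it by an adaptive process. In Section~\ref{sec:decouple} we remove the adaptivity, and conclude that the benchmark is small under every hard distribution. Section~\ref{sec:analysis} completes the two cases.

\subsubsection{Hard Distributions}\label{sec:hard}

The next lemma is a special case of the characterization of Chen, Gravin and Lu~\cite{CGL}. We include a short proof for our grid.

\begin{lemma}\label{lem:dual}
Let $U\subseteq\Omega$ be nonempty and upward closed. Either some randomized grid auction has expected revenue at least $1$ at every point of $U$, or some hard distribution is supported on $U$.
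\end{lemma}

\begin{proof}
All expectations in this proof are under $\mu$. Suppose that there is no such auction. By the minimax theorem, there is a distribution $g\mu$ on $U$ against which every grid auction earns less than $1$. Define
$$y_i(x)=\max_k\ \E[\,g\mid x_{-i},\ x_i\ge z_k\,],$$
which does not depend on $x_i$. Since $z_k\,\mu[x_i\ge z_k]=2^{-K}$ for every $k$, the best grid auction earns exactly $2^{-K}\sum_i\E y_i$. So this quantity is less than $1$.

For a function $\phi$ on $\Omega$, let $\phi^*$ be its projection in $L^2(\mu)$ onto the cone of nondecreasing functions. Perturbing $\phi^*$ by small multiples of $\one_V$ shows that
\begin{equation}\label{eq:iso}
\E[(\phi-\phi^*)\one_V]\le0\quad\text{for all upward-closed $V$, with equality if } V=\{\phi^*>t\}.
\end{equation}
In particular, $\E\phi^*=\E\phi$. We have $g^*\ge0$, since otherwise $g^*\vee0$ would be closer to $g$. Also, $y_i^*$ does not depend on $x_i$, since otherwise averaging over $x_i$ would bring it closer to $y_i$.

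We claim that $g^*\le y_i^*$. Fix $t$, and let $S=\{g^*>t\}$ and $T=\{y_i^*>t\}$. Suppose that $S\setminus T$ is nonempty. Applying~\eqref{eq:iso} to $g$ on $S$ and on $S\cap T$ gives
$$\E[(g-t)\one_{S\setminus T}]\ge\E[(g^*-t)\one_{S\setminus T}]>0.$$
For each fixed $x_{-i}$, the set $S\setminus T$ is either empty or an upper interval in $x_i$. By the definition of $y_i$, and by~\eqref{eq:iso} for $y_i$ on $S\cup T$ and on $T$,
$$\E[(g-t)\one_{S\setminus T}]\le\E[(y_i-t)\one_{S\setminus T}]\le\E[(y_i^*-t)\one_{S\setminus T}]\le0.$$
This contradiction proves the claim.

Let $\nu=g^*\mu$. It is a probability distribution, and $\nu(U)\ge\E[g\one_U]=1$ by~\eqref{eq:iso}. Finally, $\sum_i\nu[x_i=1]\le2^{-K}\sum_i\E y_i^*<1$.
\end{proof}

Fix a hard distribution $\nu$. For $x\sim\nu$, let $B_k=\{i:x_i\ge z_k\}$, so that $B_K=\I$. We reveal $x$ as an ascending clock would. For $k=K-1,\dots,0$, and for each $i\in B_{k+1}$ in increasing order, we ask whether $i\in B_k$. Call this {\em step} $(k,i)$.

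\begin{claim}\label{cl:half}
At every step, given the earlier answers, the answer is yes with some probability $q\ge1/2$.
\end{claim}

\begin{proof}
The earlier answers say that $x_i\ge z_{k+1}$, and that $x_{-i}$ lies in a certain set. Fix any $x_{-i}$. The events $x_i=z_{k+1}$ and $x_i\ge z_k$ have equal mass under $\mu$. The density $\nu/\mu$ is at least as large on the second event as on the first.
\end{proof}

We can therefore generate $x$ with fair coins and occasional rescues. A {\em particle} is a pair $\pi=(i,l)$ with $i\in\I$ and $0\le l\le K$. It owns a fair coin $\xi_{\pi,k}\in\{0,1\}$ for each level $k<l$. Each step $(k,i)$ owns a variable $u_{k,i}$ that is uniform on $[0,1]$. All these variables are independent.

Initially, the particles $(i,K)$ are {\em born}. At step $(k,i)$, bidder $i$ has exactly one living particle $\pi$. With $q$ as in Claim~\ref{cl:half}, we proceed as follows.
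\begin{itemize}
\item If $\xi_{\pi,k}=1$, then $\pi$ survives to level $k$, and the answer is yes.
\item If $\xi_{\pi,k}=0$ and $u_{k,i}<2q-1$, then $\pi$ dies, the particle $(i,k)$ is born, and the answer is yes.
\item Otherwise $\pi$ dies, and the answer is no.
\end{itemize}
The answer is yes with probability $q$, so the resulting vector $x$ has distribution $\nu$.

The {\em height} $X_\pi$ of $\pi=(i,l)$ is $z_j$, where $j\le l$ is the least level such that $\xi_{\pi,k}=1$ for all $j\le k<l$. Thus $\Pr[X_\pi\ge z_j]=z_l/z_j$ for $j\le l$. The bid $x_i$ is the largest height of a born particle of bidder $i$.

Let $D_l$ be the set of bidders $i$ for which $(i,l)$ is born, and let $\tau_l=z_l\,\E|D_l|$. The set $D_l$ is determined by the variables $u$ and the coins at levels $l,\dots,K-1$. In particular, it is independent of the coins owned by the particles $(i,l)$.

\begin{claim}\label{cl:count}
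We have $\sum_l\tau_l\le1$, and $\E|B_k|\le2^k$ for every $k$.
\end{claim}

\begin{proof}
Each bidder in $B_k$ has exactly one particle alive at level $k$. Hence
$$\E|B_k|=\sum_{l\ge k}2^{k-l}\,\E|D_l|=2^k\sum_{l\ge k}\tau_l .$$
For $k=0$ the left side is at most $1$, because $\nu$ is hard.
\end{proof}

\subsubsection{Decoupling}\label{sec:decouple}

If all births were decided in advance, then Lemma~\ref{lem:basic}(c) and Claim~\ref{cl:count} would bound the expected benchmark by $O(\rho)$. However, a birth may depend on the fate of every earlier particle.

To get around this, we cut each particle born at level $l$ at the level
$$r(l)=\lfloor l/2\rfloor .$$
Below the cut, we can afford to treat each birth level separately. Few particles reach the cut. We shall see that their identities carry too little information to bias the remaining coins.

For each $l$, define the vector $x^l$ by $x^l_i=\min(X_{(i,l)},z_{r(l)})$ for $i\in D_l$, and $x^l_i=0$ otherwise. Call a born particle $(i,l)$ {\em tall} if its height is at least $z_{r(l)}$. Let $\Gamma$ be the set of tall particles, and let $\Gamma_l$ consist of those born at level $l$. Then
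\begin{equation}\label{eq:tall}
\E|\Gamma_l|=2^{r(l)}\tau_l .
\end{equation}
Let $Z_i$ be the largest height of a tall particle of bidder $i$. (Here and below, an empty maximum is zero.) We have
\begin{equation}\label{eq:split}
x\le Z\vee x^0\vee\dots\vee x^K .
\end{equation}

\begin{lemma}\label{lem:short}
We have $\sum_l\E f(2x^l)\le18\rho$.
\end{lemma}

\begin{proof}
Given $D_l$, Lemma~\ref{lem:basic}(c) applies to $2x^l$ with $a=2z_l\one_{D_l}$ and $h=2z_{r(l)}$. So $\E f(2x^l)\le\rho\,(2\tau_l+4z_{r(l)})$. Now use $\sum_l\tau_l\le1$ and $\sum_l z_{r(l)}\le4$.
\end{proof}

We turn to the tall particles. For $\pi=(i,l)$, call the coin $\xi_{\pi,k}$ {\em early} if $k\ge r(l)$, and {\em late} otherwise. Let $\HH_k$ consist of all the variables $u$, all early coins, and all late coins at levels greater than $k$. Then $\HH_k$ determines the process down to level $k+1$. Whether a born particle is tall depends only on its early coins. So $\HH_k$ also determines $\Gamma_l$ for every $l>k$. We measure entropy in nats.

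\begin{claim}\label{cl:entropy}
For $0\le k<K$, we have $H(\Gamma\mid\HH_k)\le2(k+1)2^{k/2}$.
\end{claim}

\begin{proof}
Given $\HH_k$, the only unknown part of $\Gamma$ is $\Gamma'=\Gamma_0\cup\dots\cup\Gamma_k$. It is a subset of the known set $B_{k+1}\times\{0,\dots,k\}$, whose size we denote by $M$. By~\eqref{eq:tall} and Claim~\ref{cl:count}, we have $\E|\Gamma'|\le2^{k/2}$ and $\E M\le(k+1)2^{k+1}$.

Let $\theta=2^{-k/2-1}$. Entropy is at most the cross-entropy with respect to any distribution. We use the distribution that gives a subset $S$ of the known set the probability $\theta^{|S|}/(1+\theta)^M$. This yields
$$H(\Gamma\mid\HH_k)\le\E|\Gamma'|\ln(1/\theta)+\theta\,\E M\le(k+1)2^{k/2}+(k+1)2^{k/2}.\qedhere$$
\end{proof}

We need the following form of the transportation inequality.

\begin{theorem}[Marton~\cite{marton}]\label{thm:marton}
Let $P$ be a distribution on $\{0,1\}^m$, and let $Q$ be the uniform distribution. There is a coupling of $P$ and $Q$ whose expected Hamming distance is at most $\sqrt{m\,D(P\|Q)/2}$, where $D$ is the relative entropy.
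\end{theorem}

\begin{lemma}\label{lem:tall}
We have $\E f(2Z)\le806\rho$.
\end{lemma}

\begin{proof}
We replace the late coins by coins $\xi'$ that are independent of $\Gamma$, and show that few heights decrease.

\paragraph{The new coins} We construct them for $k=K-1,\dots,0$ in turn. Let $L_k$ be the set of particles that are alive at level $k+1$ and whose coin at level $k$ is late. This set is determined by $\HH_k$, and $|L_k|\le|B_{k+1}|$.

Let $P_k$ be the conditional distribution of $(\xi_{\pi,k})_{\pi\in L_k}$ given $\HH_k$ and $\Gamma$. Couple it with the uniform distribution $Q_k$ as in Theorem~\ref{thm:marton}. Using fresh randomness, draw $(\xi'_{\pi,k})_{\pi\in L_k}$ from this coupling, conditioned on the actual coins. Replace all other late coins at level $k$ by fresh fair coins.

The new coins at levels greater than $k$ are functions of $\HH_k$, $\Gamma$ and fresh randomness. Conditioning on them as well therefore does not change $P_k$. It follows that:
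\begin{quote}
$(*)$ Given $\HH_k$, $\Gamma$ and the new coins at levels greater than $k$, the new coins at level $k$ are independent and fair.
\end{quote}
In particular, given $\Gamma$, all the new coins are independent and fair.

Let $d_k$ be the expected number of particles $\pi\in L_k$ with $\xi'_{\pi,k}\ne\xi_{\pi,k}$. Given $\HH_k$ alone, the coins $(\xi_{\pi,k})_{\pi\in L_k}$ are uniform. Hence $\E D(P_k\|Q_k)$ is their mutual information with $\Gamma$ given $\HH_k$, which is at most $H(\Gamma\mid\HH_k)$. By the Cauchy--Schwarz inequality and Claims~\ref{cl:count} and~\ref{cl:entropy},
\begin{equation}\label{eq:dk}
d_k\le\sqrt{\E|L_k|\cdot H(\Gamma\mid\HH_k)/2}\le\sqrt{2(k+1)}\;2^{3k/4}.
\end{equation}

\paragraph{The new heights} For a tall particle $\pi=(i,l)$, let $X'_\pi\ge z_{r(l)}$ be its height when its late coins are replaced by the new ones. Let $Z'_i$ be the largest new height of a tall particle of bidder $i$. Set
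$$a_i=\sum_{l\,:\,(i,l)\in\Gamma}z_{r(l)} .$$
Given $\Gamma$, the coordinates of $Z'$ are independent and at most $1$, and a union bound gives $\Pr[Z'_i\ge y\mid\Gamma]\le a_i/y$. By~\eqref{eq:tall}, we have $\E|a|=\sum_l\tau_l\le1$. Applying Lemma~\ref{lem:basic}(c) conditionally on $\Gamma$, we get
\begin{equation}\label{eq:new}
\E f(2Z')\le\rho\,(2\,\E|a|+4)\le6\rho .
\end{equation}

\paragraph{The loss} Let $C_k=\{\pi\in\Gamma:X_\pi\ge z_k>X'_\pi\}$ and $c_k=\E|C_k|$. Note that $c_K=0$. A particle in $C_k$ belongs to $L_k$ and has $\xi_{\pi,k}=1$. Either its two coins at level $k$ differ, or else $\xi'_{\pi,k}=1$ and the particle already belongs to $C_{k+1}$.

The set $C_{k+1}$ is determined by the information on which $(*)$ conditions. Therefore $c_k\le d_k+c_{k+1}/2$, and so $c_k\le\sum_{j\ge k}2^{k-j}d_j$.

Let $\Delta_i$ be the largest height $X_\pi$ of a tall particle of bidder $i$ with $X_\pi>X'_\pi$. Then $Z\le Z'\vee\Delta$ and $|\Delta|\le\sum_kz_k|C_k|$. By~\eqref{eq:dk},
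$$\E|\Delta|\le\sum_j(j+1)2^{-j}d_j\le\sqrt2\,\sum_{j\ge0}(j+1)^{3/2}\,2^{-j/4}<200 .$$
For the last step, put $\gamma=2^{-1/4}$. Cauchy--Schwarz, applied to $\sum_j(j+1)\gamma^j$ and $\sum_j(j+1)^2\gamma^j$, bounds the series by $(1+\gamma)^{1/2}(1-\gamma)^{-5/2}<135$.

Lemma~\ref{lem:basic}(b) now gives $\E f(2\Delta)\le800\rho$. Adding~\eqref{eq:new} completes the proof.
\end{proof}

\begin{theorem}\label{thm:decouple}
Every hard distribution $\nu$ satisfies $\E_{x\sim\nu}f(2x)\le824\rho$.
\end{theorem}

\begin{proof}
Apply subadditivity to~\eqref{eq:split}, and use Lemmas~\ref{lem:short} and~\ref{lem:tall}.
\end{proof}

\subsubsection{Main Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:target}
If $f(b\wedge h)\ge825\rho h$, then $\A_h$ has expected revenue at least $h/2$ on $b$.
\end{lemma}

\begin{proof}
Let $x$ be the rounded bid vector. Since $2hx\ge b\wedge h$, we have $x\in U_h$.

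The benchmark $y\mapsto f(hy)/h$ is subadditive and has equal-revenue ratio $\rho$. By Theorem~\ref{thm:decouple} for this benchmark, no hard distribution is supported on $U_h$. So, by Lemma~\ref{lem:dual}, the auction $G_h$ earns at least $1$ on $x$.

Every sale of $G_h$ is also a sale of $\A_h$, unless the bid was rounded up to $z_K$. Such bidders pay $G_h$ at most $nz_K\le1/2$ in total.
\end{proof}

\begin{theorem}\label{thm:main}
For every subadditive benchmark $f$, we have $\rho(f)\le\lambda(f)\le8250\,\rho(f)$. When $0<\rho(f)<\infty$, the Target Auction achieves the upper bound.
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lem:basic}(a). For the upper bound, fix $b$ with $R=f^{(2)}(b)>0$. Let $h$ be the largest power of two that is at most $R/(825\rho)$. Then $h>R/(1650\rho)$, so it is enough to earn $h/5$.

\paragraph{Case 1} $b^{(2)}\ge h$.

The branch $Y=0$ has probability $1/5$ and earns at least $b^{(2)}$.

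\paragraph{Case 2} $b^{(2)}<h$.

We have $f(b\wedge h)\ge R\ge825\rho h$. By Lemma~\ref{lem:target}, the auction $\A_h$ earns at least $h/2$.

Fix a bidder $i$, and let $j$ be a highest bidder among the others. The capped vectors that define $R$ and $R_i$ agree outside $\{i,j\}$. By monotonicity, subadditivity and Lemma~\ref{lem:basic}(b),
$$R\ge R_i\ge R-4\rho\,b^{(2)}\ge R-4\rho h\ge R/2 .$$
Hence $h_i\in\{h,h/2\}$, and with probability $2/5$ bidder $i$ is offered her price from $\A_h$. Summing over the bidders, the expected revenue is at least $(2/5)(h/2)=h/5$.
\end{proof}

\paragraph{Remark} At the cost of a factor $8$, the auction can be put in the random-sampling form of~\cite{GHKSW,BKX}. The argument follows the idea of Koutsoupias and Pierrakos~\cite{KP}. Choose $A\subseteq\I$ uniformly at random, and offer each $i\notin A$ the price that the Target Auction offers her on input $b_A$. The expected revenue equals that of the Target Auction on $b_A$. With probability $1/4$ the two highest bidders lie in $A$, and given this event, subadditivity shows that $f^{(2)}(b_A)$ has mean at least $f^{(2)}(b)/2$.

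\section{Applications}\label{sec:app}

\subsection{A Dimension for Side Information}

\begin{define}
A set $T$ of bidders is {\em $s$-shattered} by $\PP$ if there is a $z>0$ with the following property. For every $T'\subseteq T$, some $p\in\PP$ has $p_i\ge sz$ on $T'$ and $p_i\le z$ on $T\setminus T'$. The {\em dimension} $s(\PP)$ is the largest integer $s\ge2$ for which some set of $s$ bidders is $s$-shattered. If there is no such integer, then $s(\PP)=1$.
\end{define}

This is a variant of the fat-shattering dimension in which the number of points is tied to the margin. Call $\PP\subseteq(0,\infty)^n$ {\em log-convex} if the set of vectors $(\ln p_1,\dots,\ln p_n)$ with $p\in\PP$ is convex.

We use the following theorem of Alon, Hanneke, Holzman and Moran~\cite{AHHM}. Consider a family of partial functions from an $m$-element set to $\{0,1\}$. Suppose that there are no $s+1$ points on which it realizes all $2^{s+1}$ binary patterns, where $s\ge1$. Then there is a family of $\exp(O(s\log^2(m+2)))$ total functions that contains an extension of each partial function.

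\begin{theorem}\label{thm:dim}
For every class $\PP$, we have $\lambda(f_\PP)=O(\log(s(\PP)+1))$. If $\PP$ is log-convex, then $\lambda(f_\PP)=\Theta(\log(s(\PP)+1))$.
\end{theorem}

\begin{proof}
Write $s=s(\PP)$ and $t=s+1$. By Theorem~\ref{thm:main}, it suffices to estimate $\rho(f_\PP)$.

\paragraph{Upper bound} Let $b\sim\ER(a)$. Rescaling $a$ and $\PP$ together, we may assume that $|a|=1$. Let $z_k=2^{-k}$ for all $k\ge0$, let $k_0=\lceil2\log_2t\rceil$, and let $\theta=z_{k_0}$.

First consider the prices that are at least $\theta$. Let $N(y)$ count the bids that are at least $y$, and let $N'(y)$ count such bids after capping. Then $N'\le N$ and $N'\le N(N-1)$, so $\E N'(y)\le\min(1/y,1/y^2)$. These prices contribute at most $\theta N'(\theta)+\int_\theta^\infty N'(y)\,dy$ to the capped benchmark. The mean of this is at most $2+\ln(1/\theta)=O(\log t)$.

For $k>k_0$, let $B_k=\{i:b_i\ge z_k\}$, and let $B'_k$ be an independent copy of $B_k$. Define
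$$S_k(p)=\{i:z_k\le p_i<2z_k\},\qquad S_k^+(p)=\{i:z_k/t<p_i<2tz_k\},$$
$$\delta_k=\E\,\sup_{p\in\PP}\big(|B_k\cap S_k(p)|-|B'_k\cap S^+_k(p)|\big).$$
The prices below $\theta$ contribute at most $\sup_p\sum_{k>k_0}2z_k|B_k\cap S_k(p)|$. Since $z_k\Pr[i\in B'_k]\le a_i$, Jensen's inequality bounds the mean of this by
$$2\sup_{p\in\PP}\sum_{k>k_0}\ \sum_{i\in S^+_k(p)}a_i\ +\ 2\sum_{k>k_0}z_k\delta_k .$$
For a fixed $p$, each bidder lies in $O(\log t)$ of the sets $S^+_k(p)$. So the first term is $O(\log t)$.

To bound $\delta_k$, condition on $V=B_k\cup B'_k$, and let $m=|V|$. For a threshold $y>0$, each $p\in\PP$ defines a partial function on $V$, equal to $1$ where $p_i\ge ty$ and to $0$ where $p_i\le y$. These functions realize all patterns on no set of $t$ points. Apply the theorem of~\cite{AHHM} with $y=z_k/t$ and with $y=2z_k$, and take set differences. This gives a family $\mathcal G$ of $\exp(O(s\log^2(m+2)))$ subsets of $V$ such that every $p$ has a set $G\in\mathcal G$ with
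$$S_k(p)\cap V\subseteq G\subseteq S_k^+(p).$$
Given $V$, the variables $\sigma_i=\one[i\in B_k]-\one[i\in B'_k]$ are independent, symmetric and bounded by $1$. Hence
$$\E\Big[\max_{G\in\mathcal G}\sum_{i\in G}\sigma_i\ \Big|\ V\Big]\le\sqrt{2m\ln|\mathcal G|}=O(\sqrt s\,m^{2/3}).$$
Since $\E m\le2^{k+1}$, we get $z_k\delta_k=O(\sqrt s\,2^{-k/3})$. These terms sum to $O(1)$ over $k>k_0$.

\paragraph{Lower bound} Let $\PP$ be log-convex. For any $p\in\PP$ we have $f_\PP(p_1e_1)\ge p_1$, so $\rho(f_\PP)\ge1/2$ by Lemma~\ref{lem:basic}(b).

Now suppose that $s\ge2$, and let $T$ be a set of $s$ bidders that is $s$-shattered at $z$. Restrict the shattering vectors to $T$ and take logarithms. For every linear functional, one of these points does at least as well as every point of the cube $[\ln z,\ln(sz)]^T$. So their convex hull contains the cube, and $\PP$ realizes every price vector in $[z,sz]^T$.

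Draw $b\sim\ER(z\one_T)$. The cap lowers at most one bid, so
$$f^{(2)}_\PP(b)\ge\sum_{i\in T}\min(b_i,sz)-sz .$$
The right side has mean $sz\ln s$. Thus $\rho(f_\PP)\ge\ln s$.
\end{proof}

Here are four examples, all with positive prices. The first three classes are log-convex.
\begin{itemize}
\item {\em Partial orders.} Require $p_i\le p_j$ whenever $i\prec j$. For $s\ge2$, the $s$-shattered sets are exactly the antichains. So the ratio is $\Theta(\log(w+1))$, where $w$ is the width of the order.
\item {\em Approximate orders.} Require $p_i\le\kappa p_j$ whenever $i<j$, where $\kappa\ge1$. The dimension is $\min(n,\lfloor\kappa\rfloor)$, so the ratio is $\Theta(\log(\min(n,\kappa)+1))$.
\item {\em Log-linear models.} Bidder $i$ has public attributes $y_i\in\R^d$, and these vectors span $\R^d$. Let $p_i=\exp\langle\beta,y_i\rangle$ for an unknown $\beta$. The dimension is $d$, so the ratio is $\Theta(\log(d+1))$.
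\item {\em An unknown score.} Let $p_i=\psi(\langle\beta,y_i\rangle)$, where both $\beta\in\R^d$ and the nondecreasing function $\psi$ are unknown. For $s\ge2$, an $s$-shattered set is shattered by halfspaces, so the dimension is at most $d+1$. The ratio is $O(\log(d+1))$.
\end{itemize}

Without convexity the dimension can overestimate the ratio, whereas Theorem~\ref{thm:main} remains tight. For example, the class of vectors with at most two distinct prices has dimension $n$. Its benchmark is at most twice the uniform-price benchmark, so its ratio is constant.

\subsection{Matroids}

Now suppose that the winners must form an independent set in a loopless matroid $M$. This includes the sale of $k$ identical units. Let $\lambda_M(f)$ be the optimal ratio under this constraint. The reduction below follows those for limited supply in~\cite{GHKSW,KLR,CGL2}.

\begin{theorem}
Let $f$ be a subadditive benchmark such that $f(b)\le\max\{|b_J|:J\text{ independent}\}$ for all $b$. Then $\lambda(f)\le\lambda_M(f)\le\lambda(f)+2$. In particular, $\rho(f)\le\lambda_M(f)\le8250\rho(f)+2$.
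\end{theorem}

\begin{proof}
The first inequality is immediate. For the second, let $W$ be the maximum-weight basis found by the greedy algorithm with a fixed tie-breaking order. Let $t_i$ be the threshold bid of $i\in W$. The set $W$ is the same for all bids with which $i$ enters it.

Let $V$ be the maximum weight of an independent set $J$ disjoint from $W$. By bijective basis exchange~\cite{brualdi}, there is an injection $\phi:J\to W$ such that $W-\phi(j)+j$ is a basis for every $j\in J$. Hence $t_{\phi(j)}\ge b_j$. So the VCG auction, which charges the thresholds, earns at least $V$.

Next, take a $\lambda$-competitive digital goods auction, and let $q_i$ be its price for $i\in W$ on input $b_W$. Serve $i\in W$ iff $b_i\ge q_i$, and charge her $\max(t_i,q_i)$. This auction is feasible and truthful, and it earns at least $f^{(2)}(b_W)/\lambda$.

By subadditivity, $f^{(2)}(b)\le f((b\wedge b^{(2)})_W)+V$. If the two highest bidders lie in $W$, then the first term equals $f^{(2)}(b_W)$. Otherwise $b^{(2)}\le V$, and splitting off the highest bidder bounds the first term by $f^{(2)}(b_W)+V$. In both cases $f^{(2)}(b)\le f^{(2)}(b_W)+2V$. Running VCG with probability $2/(\lambda+2)$, and the second auction otherwise, gives the ratio $\lambda+2$.
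\end{proof}

For example, let $f(b)$ be the best revenue from posting a vector in $\PP$ and serving an independent set of the bidders who accept. This benchmark satisfies the hypotheses, and $f\le f_\PP$. So the upper bounds of Theorem~\ref{thm:dim} hold in every matroid.

\subsection{The Need for Subadditivity}

\begin{theorem}
There are benchmarks $f$ with $f(b)\le|b|$ and $\rho(f)\le5$ for which $\lambda(f)$ is arbitrarily large.
\end{theorem}

\begin{proof}
Divide the bidders into $m$ groups of size $s$, where $m$ is sufficiently large in terms of $s$. Let $f(b)=m\cdot\min_S|b_S|$, where $S$ ranges over the groups.

Let $b\sim\ER(a)$ and $\alpha=|a|/m$. At least half of the groups have $|a_S|\le2\alpha$. Each of them satisfies $\Pr[|b_S|>4\alpha]\le1-2^{-s}$, and $\Pr[|b_S|>y]\le2\alpha s/y$ for all $y>0$. By independence,
$$\E\min_S|b_S|\le4\alpha+(1-2^{-s})^{m/2-2}\int_{4\alpha}^\infty\Big(\frac{2\alpha s}{y}\Big)^2dy\le5\alpha .$$
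Hence $\rho(f)\le5$.

Now draw the groups independently from $\ER(1,\dots,1)$, each conditioned on the event that $\sum_{i\in S}\min(b_i,s)\ge s\ln s-s$. Before conditioning, this sum has mean $s\ln s+s$ and variance at most $2s^2$. So the event has probability at least $1/2$, and every truthful auction earns at most $2s$ per group. The cap lowers at most one bid, so we always have $f^{(2)}(b)\ge m(s\ln s-2s)$. Thus $\lambda(f)\ge(\ln s-2)/2$.
\end{proof}

Two questions remain open. One is whether the ratio $O(\rho(f))$ can be achieved in polynomial time, given suitable oracle access to $f$. The other is whether independent priors remain the worst case under general downward-closed supply constraints.

\end{document}
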